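\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\co}{\operatorname{co}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{definition}[theo]{{\sc Definition}}

\title[Partial regularity for the homogeneous Monge-Amp\`ere equation]
{Optimal partial regularity for the homogeneous real Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convex solution of the Dirichlet problem for the homogeneous real
Monge-Amp\`ere equation with smooth data is known to be $C^{1,1}$, and in
general it is not $C^2$. We determine its regularity away from a closed nowhere
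dense set. For arbitrary smooth data the solution is $C^{2,1}$ on an open dense
set. In the plane it is $C^\infty$ on an open dense set, while in every higher
dimension it can fail to be $C^3$ on each open subset of a ball. The method also
applies to convex hulls and to double Legendre transforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{IntroSection}

This article concerns the interior regularity of solutions of the homogeneous
real Monge-Amp\`ere equation (HRMA). Our aim is to find the best regularity that
holds on an open dense set, when nothing is assumed of the data except that they
are smooth.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded strictly convex domain. We
consider the convex solution, in the sense of Alexandrov, of
\begin{equation}
\label{HRMAEq}
\left\{
\begin{array}{rl}
\det\nabla^2u=0 & \mbox{in }\Omega,\\[3pt]
u=\vp & \mbox{on }\del\Omega.
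\end{array}\right.
\end{equation}
Its graph is the lower boundary of the convex hull of the graph of $\vp$.

The regularity that holds everywhere has long been understood. For smooth data on
a uniformly convex domain, Trudinger-Urbas \cite{TU} proved that $u$ is locally
$C^{1,1}$, and Caffarelli-Nirenberg-Spruck \cite{CNS} proved that it is $C^{1,1}$
up to the boundary. Rougher data and the related obstacle problem are treated in
\cite{GR,KK,OS,DF}. One cannot do better everywhere, since the Hessian may jump
where a curved part of the graph meets a flat one.

In the standard examples these jumps occur along hypersurfaces, and $u$ is smooth
between them. This raises the problem of partial regularity: is $u$ always smooth
on an open dense set? To our knowledge the answer was not known even with $C^2$ in
place of $C^\infty$. The equation is degenerate at every point, so elliptic
bootstrapping is not available. Nor does the implicit function theorem apply,
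since the supporting hyperplanes may touch the graph of $\vp$ to infinite order,
at points that vary discontinuously.

Our main result is that exactly one derivative is gained when $n\ge3$, and that
all derivatives are gained when $n=2$.

\begin{maintheo}
\label{FirstMainThm}
Let $\del\Omega$ and $\vp$ be $C^\infty$, and let $u$ solve \eqref{HRMAEq}.

\noindent
(i) There is an open dense set $\Omega'\subset\Omega$ with
$u\in C^{2,1}_{\rm loc}(\Omega')$. For this it is enough that $\del\Omega$ and
$\vp$ be $C^k$, where $k=(n^2+n)(n^2+n+1)$.

\noindent
(ii) If $n=2$, then $u$ is $C^\infty$ on an open dense subset of $\Omega$.
\end{maintheo}

In particular, $u$ is a classical solution on an open dense set. The next result
shows that $C^{2,1}$ is optimal, that the number of derivatives required of the
data must grow with $n$, and that $\Omega'$ may have small measure. Write
$B_r=\{|x|<r\}\subset\RR^n$.

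\begin{maintheo}
\label{SecondMainThm}
Let $\Omega=B_1$, let $r\in(0,1)$, and let $\eps>0$.

\noindent
(i) If $n\ge3$, there is $\vp\in C^\infty(\del B_1)$ such that $u$ is not $C^3$ on
any non-empty open subset of $B_r$.

\noindent
(ii) If $n\ge4$, there is $\vp\in C^{n-3}(\del B_1)$ such that $u$ is not $C^2$ on
any non-empty open subset of $B_r$.

\noindent
(iii) If $n\ge2$, there is $\vp\in C^\infty(\del B_1)$ such that the largest open
set on which $u$ is $C^2$ has Lebesgue measure less than $\eps$.
\end{maintheo}

We do not determine the least $k$ for which Theorem \ref{FirstMainThm} (i) holds.
Theorem \ref{SecondMainThm} is proved first, in \S\ref{ExampleSection}, because
its examples display the behavior that the proof of Theorem \ref{FirstMainThm}
has to allow. We now describe that proof.

By Carath\'eodory's theorem, $u(x)$ is the value of a smooth minimization problem
in finitely many variables. Apart from convexity, this is the only property of $u$
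that is needed for part (i).

\begin{definition}
\label{PresentationDef}
Let $u$ be continuous on a non-empty open set $U\subset\RR^n$. A presentation of
$u$ of dimension $m$ and class $C^k$ consists of an $m$-dimensional $C^k$ manifold
$M$ and $C^k$ maps $\pi:M\to U$, $f:M\to\RR$, such that
$$
u(x)=\min_{\pi^{-1}(x)}f\qquad\mbox{for every }x\in U,
$$
the minimum being attained. Its contact set is $Z=\{f=u\circ\pi\}\subset M$.
The presentation is simple if $\pi$ is injective on $Z$.
\end{definition}

Manifolds are second countable and have no boundary. No rank condition is imposed
on $\pi$.

\begin{mainprop}
\label{FirstMainProp}
(i) A convex function that has a presentation of dimension $m$ and class $C^k$,
with $k\ge(m+1)(m+2)$, is locally $C^{2,1}$ on an open dense set.

\noindent
(ii) A continuous function that has a simple presentation of class $C^\infty$ is
$C^\infty$ on an open dense set.
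\end{mainprop}

The first step is to discard variables until the remaining ones have almost no
effect on $f$ near the contact set. Let $\pr(x,w)=x$ for
$(x,w)\in\RR^n\times\RR^l$.

\begin{definition}
\label{FlatDef}
Let $1\le N\le\infty$. A flat chart of order $N$ for $u$ consists of open balls
$V\subset U$ and $W\subset\RR^l$, $l\ge0$, a function $F\in C^{N+2}(V\times W)$,
and a compact set $K\subset V\times W$, such that

\noindent
(a) $F(x,w)\ge u(x)$ on $V\times W$, with equality on $K$;

\noindent
(b) $\pr K$ has non-empty interior;

\noindent
(c) $\del^\beta\del_{w_i}F=0$ on $K$, for every $i$ and every multi-index $\beta$
in the variables $(x,w)$ with $|\beta|\le N$.
\end{definition}

\begin{mainprop}
\label{SecondMainProp}
Let $1\le N\le\infty$, and suppose that $u$ has a presentation of dimension $m$
and class $C^k$, with $k\ge(m+1)(N+2)$. Then $u$ has a flat chart of order $N$
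with $l\le m-n$. If the presentation is simple, the chart can be chosen with $\pr$
injective on $K$.
\end{mainprop}

This is proved in \S\ref{ReductionSection}. The set $K$ may be totally
disconnected, so one cannot differentiate $u$ along a branch of minimizers.
Instead, the second step is a covering argument, which shows that if $u$ is convex
and $N>l$ then
$$
\nabla^2u(x)=\nabla_x^2F(x,w)
$$
for almost every $x$ in the interior of $\pr K$ and all $(x,w)\in K$ (Lemma
\ref{HessianLemma}). By (a), the second order Taylor remainder of $u$ at almost
every such point is then bounded {\it from above} by $C|h|^3$. The third step
rests on the fact that a cubic form is odd, so that an upper bound for it is also
a lower bound. This gives a bound on the third derivatives of $u$ (Lemma
\ref{OneSidedLemma}). For a simple presentation $K$ is a continuous graph, and a
different covering argument gives derivatives of all orders (Lemma
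\ref{SimpleLemma}).

\subsection{Consequences for convex hulls and the Legendre transform}

Proposition \ref{FirstMainProp} applies to other operations of convex analysis
that are known to destroy smoothness \cite{K1,K2}. Let $g^\star$ denote the
Legendre transform of $g$, and call $g$ superlinear if $g(x)/|x|\to\infty$ as
$|x|\to\infty$.

\begin{maincor}
\label{MainCor}
(i) Let $\Sigma\subset\RR^{n+1}$ be a compact $C^\infty$ submanifold not contained
in a hyperplane. The boundary of its convex hull is locally $C^{2,1}$ on a
relatively open dense set.

\noindent
(ii) If $g\in C^\infty(\RR^n)$ is superlinear, then $g^{\star\star}$ is locally
$C^{2,1}$ on an open dense set.

\noindent
(iii) If $g_1,g_2\in C^\infty(\RR^n)$ are superlinear and strictly convex, then
$(g_1^\star+g_2^\star)^\star$ is $C^\infty$ on an open dense set. Their Hessians
are allowed to degenerate.
\end{maincor}

\subsection{Related work}

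For {\it generic} data, convex hulls and convex envelopes have been studied by
means of transversality and singularity theory; see Zakalyukin \cite{Z} and
Rabier-Griewank \cite{RG}. Theorem \ref{FirstMainThm} makes no genericity
assumption.

Minima of smooth families have their own literature. Ancona \cite{A} characterized
when such a minimum is $C^{1,1}$, gave an expression for its Hessian, and studied
which functions of one variable arise from $C^2$ families. Yomdin \cite{Y} studied
which functions are extrema of families of a given smoothness. For the extension of
Sard's theorem to such functions, and the semialgebraic approximation behind it,
see Yomdin-Comte \cite{YC}. Our proof of Proposition \ref{SecondMainProp} borrows
the stratification by order of vanishing from the proof of the Morse-Sard theorem
\cite{M,S}, and the counting of cubes in \S\ref{HessianSection} and
\S\ref{SimpleSection} is of the same origin. The construction in
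\S\S\ref{FiniteSubsection} is modeled on an example of Whitney \cite{W}.

For the homogeneous {\it complex} equation the problem of partial regularity was
taken up by Chen-Tian \cite{CT}, in terms of foliations by holomorphic discs.
Ross-Witt Nystr\"om \cite{RW} later found smooth data for which an open set meets
none of these discs. Our argument depends on the finite dimensionality supplied by
Carath\'eodory's theorem, and we make no claim about the complex equation.

\section{Background}
\label{BackgroundSection}

We collect here the classical results that are used below.

\subsection{Convex analysis}

The convex hull of a set $A$ is denoted by $\co A$. If $u$ is convex on a ball and
$u-C|x|^2$ is concave there for some $C$, then $u$ is $C^{1,1}$ on that ball
(\cite{CS}, \S3.3). By Rademacher's theorem $\nabla u$ is then differentiable
almost everywhere, and its pointwise derivative is the distributional Hessian of
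$u$.

If $g$ is continuous and superlinear on $\RR^n$, then (\cite{HL}, \S X.1.5)
\begin{equation}
\label{BiconjugateEq}
g^{\star\star}(x)=\min\Big\{\sum_{i=0}^n\lambda_ig(y_i)\,:\,
\lambda_i\ge0,\ \sum_{i=0}^n\lambda_i=1,\ \sum_{i=0}^n\lambda_iy_i=x\Big\}.
\end{equation}

\subsection{The Dirichlet problem}

A convex function solves $\det\nabla^2u=0$ in the sense of Alexandrov if the image
of its subdifferential has Lebesgue measure zero.

\begin{theo} {\rm (See \cite{RT}.)}
Let $\Omega$ be bounded and strictly convex, and let $\vp$ be continuous. Then
\eqref{HRMAEq} has a unique convex solution $u\in C^0(\overline\Omega)$. It is the
supremum of the affine functions that are at most $\vp$ on $\del\Omega$.
\end{theo}

Thus for $x\in\Omega$ the point $(x,u(x))$ is the lowest point above $x$ in the
convex hull of the graph of $\vp$. This hull is compact, and the point lies in one
of its supporting hyperplanes. Carath\'eodory's theorem in that hyperplane gives
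\begin{equation}
\label{CaratheodoryEq}
u(x)=\min\Big\{\sum_{i=0}^n\lambda_i\vp(y_i)\,:\,y_i\in\del\Omega,\
\lambda_i\ge0,\ \sum_{i=0}^n\lambda_i=1,\ \sum_{i=0}^n\lambda_iy_i=x\Big\}.
\end{equation}
In particular, a convex function on $\overline\Omega$ that is at most $\vp$ on
$\del\Omega$ is at most $u$.

\subsection{Critical values}

A point is critical for a map to $\RR^n$ if the differential there has rank less
than $n$.

\begin{theo} {\rm (See \cite{S}.)}
\label{SardThm}
Let $\pi$ be a $C^k$ map from an $m$-dimensional $C^k$ manifold to $\RR^n$, with
$k>\max(m-n,0)$. Its critical values form a set of Lebesgue measure zero.
\end{theo}

\section{Examples on the unit ball}
\label{ExampleSection}

In this section we prove Theorem \ref{SecondMainThm}. In each example the solution
depends only on $x_1$ in $B_r$. For the first two we use the following device.

\begin{lem}
\label{LiftLemma}
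Let $1\le l\le n-2$, let $F$ be continuous on $[-1,1]\times[0,1]^l$, and assume
that $v(t)=\min_{w\in[0,1]^l}F(t,w)$ is convex on $[-1,1]$. Let
$\Lambda\ge\pi\sqrt l/(1-r)$, and set
$$
\vp(x)=F\big(x_1,\sin^2\Lambda x_2,\ldots,\sin^2\Lambda x_{l+1}\big),
\qquad x\in\del B_1.
$$
Then the solution of \eqref{HRMAEq} on $B_1$ equals $v(x_1)$ on $B_r$.
\end{lem}

\begin{proof}
The convex function $v(x_1)$ is at most $\vp$ on $\del B_1$, so $u(x)\ge v(x_1)$.

Let $x\in B_r$, and choose $w$ with $F(x_1,w)=v(x_1)$. The solutions $s$ of
$\sin^2\Lambda s=w_i$ form a non-empty set invariant under translation by
$\pi/\Lambda$. Hence $x$ lies in an $l$-dimensional cube of side $\pi/\Lambda$,
with edges parallel to $e_2,\ldots,e_{l+1}$, whose vertices $z$ satisfy
$\sin^2\Lambda z_{i+1}=w_i$ for all $i$. These vertices lie in $B_1$, by the choice
of $\Lambda$. Since $n>l+1$, the line through a vertex parallel to $e_n$ meets
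$\del B_1$ in two points where $\vp=F(x_1,w)=v(x_1)$. Thus $x$ is a convex
combination of boundary points where $u=v(x_1)$, and $u(x)\le v(x_1)$.
\end{proof}

Fix a dense sequence $\{c_j\}_{j\ge1}$ of distinct points in $(-1,1)$, and put
\begin{equation}
\label{TauEq}
\tau(t)=\sum_{j\,:\,c_j<t}2^{-j}\in[0,1].
\end{equation}
This function is non-decreasing and jumps by $2^{-j}$ at $c_j$.

\subsection{Dense jumps of the third derivative}

Choose smooth functions $a_j:\RR\to[0,1]$ with $a_j(w)=0$ for $w\le\tau(c_j)$ and
$a_j(w)=1$ for $w\ge\tau(c_j)+2^{-j}$. Set
$$
\eps_j=\frac{2^{-j}}{12\,\|a_j\|_{C^j}},\qquad
F(t,w)=t^2-\sum_j\eps_j\,a_j(w)\,(t-c_j)^3.
$$
The series converges locally uniformly with all its derivatives, so $F$ is smooth.
Since $0\le a_j\le1$,
$$
F(t,w)\ge v(t):=t^2-\sum_j\eps_j(t-c_j)_+^3.
$$
If $c_j<t$ then $\tau(t)\ge\tau(c_j)+2^{-j}$, so $a_j(\tau(t))=1$. If $c_j\ge t$
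then $\tau(t)\le\tau(c_j)$, so $a_j(\tau(t))=0$. Therefore $F(t,\tau(t))=v(t)$, and
$v=\min_{w\in[0,1]}F(\,\cdot\,,w)$.

As $\sum\eps_j\le1/12$, we have
$$
v''(t)=2-6\sum_j\eps_j(t-c_j)_+\ge1\qquad\mbox{on }[-1,1].
$$
Thus $v$ is convex there. The one-sided derivatives of $v''$ at $c_j$ differ by
$6\eps_j$, so $v$ is not $C^3$ on any subinterval. Lemma \ref{LiftLemma}, with
$l=1$, now gives Theorem \ref{SecondMainThm} (i).

If the cubes are replaced by first powers, the same construction gives a minimum
of a smooth family that is $C^1$ on no subinterval of $(-1,1)$. Hence convexity
cannot be omitted from Proposition \ref{FirstMainProp} (i).

\subsection{Data of finite smoothness}
\label{FiniteSubsection}

Let $l=n-2\ge2$, and let $v\in C^{1,1}([-1,1])$ satisfy $v''=\tau$ almost
everywhere. It is convex, and it is not $C^2$ on any subinterval. For $s\in[-1,1]$
put
$$
q_s(t)=v(s)+v'(s)(t-s)+(t-s)^2.
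$$
Then $q_s\ge v$ on $[-1,1]$, with equality at $s$, and the coefficients of $q_s$
are Lipschitz functions of $s$.

Fix $\lambda<1/2$ with $\lambda^{l-1}>2^{-l}$. Starting from $[0,1]^l$, define
$2^{lj}$ disjoint closed cubes of generation $j$ and side $\lambda^j$ as follows.
Cut each cube of generation $j-1$ into $2^l$ equal cells, and take the cube of side
$\lambda^j$ concentric with each cell. For $j\ge1$ and a cube $Q$ of generation
$j$, let $\hat Q$ be its parent. Let $\chi_Q:\RR^l\to[0,1]$ be smooth, equal to $1$
on $Q$, and supported in the interior of the cell containing $Q$. We take all the
$\chi_Q$ to be rescaled translates of one function.

In parallel, cut $[-1,1]$ repeatedly into $2^l$ equal closed intervals. Match the
intervals with the cubes of the same generation, respecting inclusion, and let
$s(Q)$ be the midpoint of the interval matched with $Q$. Define
$$
F(t,w)=q_0(t)+\sum_{j\ge1}\ \sum_{Q\ {\rm of\ generation}\ j}
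\chi_Q(w)\big(q_{s(Q)}(t)-q_{s(\hat Q)}(t)\big).
$$
The terms of one generation have disjoint supports. The inner sum therefore has
$C^{l-1}$ norm at most $C(2^{-l}\lambda^{1-l})^j$ on $[-2,2]\times\RR^l$, and so
$F\in C^{l-1}$.

Let $w\in[0,1]^l$. If there is a last cube $Q$ containing $w$, the series
telescopes to a convex combination of $q_{s(Q)}$ and $q_{s(Q')}$, for a child $Q'$
of $Q$. Otherwise $w$ lies in a cube of every generation, and $F(\,\cdot\,,w)=q_s$,
where $s$ is the common point of the matching intervals. Every $s\in[-1,1]$ arises
in this way. Hence $\min_wF(\,\cdot\,,w)=v$. Since $l-1=n-3$, Lemma \ref{LiftLemma}
gives Theorem \ref{SecondMainThm} (ii).

\subsection{A singular set of large measure}

Let $\gamma\in C^\infty(\RR)$ satisfy $\gamma(t)=(t^2-1)^2$ for $|t|\le2$,
$\gamma''\ge0$ for $|t|\ge2$, and $\gamma''=0$ for $|t|\ge3$. Let $\hat\gamma$ equal
$0$ on $[-1,1]$ and $\gamma$ elsewhere. Then $\hat\gamma$ is convex,
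$0\le\hat\gamma\le\gamma$, and $\hat\gamma''$ jumps at $\pm1$.

Let $T\subset[-1,1]$ be a Cantor set. In the $j$-th bounded component of $\RR\sm T$
choose an interval $[m_j-3\delta_j,m_j+3\delta_j]$ with $0<2\delta_j\le1-r$. For
$\kappa_j>0$ tending to zero fast enough, the function
$$
g(t)=\sum_j\kappa_j\,\gamma\big((t-m_j)/\delta_j\big)
$$
is smooth. Let $\hat g$ be the same sum with $\hat\gamma$ in place of $\gamma$. It
is convex and at most $g$. It is affine on each interval
$I_j=(m_j-\delta_j,m_j+\delta_j)$, it equals $g$ outside these intervals, and its
second derivative jumps at their endpoints.

Take $\vp(x)=g(x_1)$. Then $u(x)\ge\hat g(x_1)$, and lines parallel to $e_n$ show
that $u(x)\le g(x_1)$. If $x\in B_r$ and $x_1\in I_j$, the segment through $x$
parallel to $e_1$ and lying over $\overline{I_j}$ is contained in $B_1$. Convexity
along it gives $u(x)\le\hat g(x_1)$. Thus $u(x)=\hat g(x_1)$ on $B_r$.

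Every neighborhood of a point of $T$ contains some $\overline{I_j}$. Hence $u$ is
not $C^2$ near any point of $B_r\cap\{x_1\in T\}$. Taking $r$ close to $1$ and the
measure of $T$ close to $2$ proves Theorem \ref{SecondMainThm} (iii).

\section{Existence of flat charts}
\label{ReductionSection}

We turn to the regularity theorem, and begin with Proposition
\ref{SecondMainProp}.

\begin{proof}[Proof of Proposition \ref{SecondMainProp}]
We fix $N$ and argue by induction on $m$. If $m<n$ there are no presentations,
since $U=\pi(M)$ would have measure zero by Theorem \ref{SardThm}.

Let $m\ge n$ and $l=m-n$. Let $M_0\subset M$ be the closed set of critical points
of $\pi$. Cover $M\sm M_0$ by countably many $C^k$ charts $V\times W$, with
$V\subset U$ and $W\subset\RR^l$ open balls, in which $\pi=\pr$. In each chart
write $F(x,w)$ for $f$. At a point $(x,w)\in Z$ the function $F(x,\,\cdot\,)$ has
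an interior minimum, so $\nabla_wF(x,w)=0$.

Call a point $z\in Z\cap(V\times W)$ flat if all the derivatives in Definition
\ref{FlatDef} (c) vanish at $z$. (When $l=0$ every such point is flat.) If $z$ is
not flat, choose $i$ and $\beta$, with $|\beta|$ least, such that
$\del^\beta\del_{w_i}F(z)\ne0$. Then $1\le|\beta|\le N$. Removing one derivative
from $\del^\beta$, we obtain a function
$$
h=\del^{\beta'}\del_{w_i}F,\qquad|\beta'|=|\beta|-1,
$$
with $h(z)=0$ and $dh(z)\ne0$. It is of class $C^{k'}$, where $k'=k-N$ if
$N<\infty$ and $k'=\infty$ otherwise. So $z$ lies on the $C^{k'}$ hypersurface
$H=\{h=0,\ dh\ne0\}$. There are only countably many such hypersurfaces.

It follows that $Z$ is the union of countably many sets of three kinds: the set
$Z\cap M_0$, the set of flat points of a chart, and the sets $Z\cap H$. Each is
closed in a manifold, and so is a countable union of compact sets. Since
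$\pi(Z)=U$, Baire's theorem provides one of these compact sets, $K$, such that
$\pi(K)$ has non-empty interior $U'$.

By Theorem \ref{SardThm}, $K$ is not of the first kind. If it is of the second
kind, then $(V,W,F,K)$ is a flat chart. If $K\subset Z\cap H$, the restrictions of
$\pi$ and $f$ to $H\cap\pi^{-1}(U')$ form a presentation of $u|_{U'}$. Indeed, the
inequality $f\ge u\circ\pi$ persists, and every point of $U'$ lies under a point
of $K$. This presentation has dimension $m-1$ and class $C^{k'}$ with
$k'\ge m(N+2)$, so the induction hypothesis applies.

At every stage the new contact set is contained in the old one. This gives the
assertion about simple presentations.
\end{proof}

We record the way in which condition (c) will be used. Given a flat chart, fix
closed balls $V_1\subset V$ and $W_1\subset W$ with $K\subset V_1\times W_1$.
Constants below depend on bounds for the derivatives of $F$ on $V_1\times W_1$.

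\begin{lem}
\label{VerticalLemma}
Let $(x,w)\in K$ and $w'\in W_1$. If $N<\infty$, then
$$
|\nabla_xF(x,w')-\nabla_xF(x,w)|\le C|w'-w|^{N+1}.
$$
If $N=\infty$, then for every multi-index $\alpha$ and every integer $p\ge1$,
$$
|\del_x^\alpha F(x,w')-\del_x^\alpha F(x,w)|\le C_{\alpha,p}|w'-w|^p.
$$
\end{lem}

\begin{proof}
In the first case $\nabla_xF$ is $C^{N+1}$, and by (c) its derivatives in $w$ of
orders $1,\ldots,N$ vanish at $(x,w)$. In the second case all derivatives in $w$ of
$\del_x^\alpha F$ of positive order vanish there. Both estimates follow from
Taylor's formula on the segment $[w,w']$.
\end{proof}

\section{The Hessian of $u$ in a flat chart}
\label{HessianSection}

At a point $(x,w)\in K$ the function $F(\,\cdot\,,w)$ touches $u$ from above. In
general this yields only an inequality between the two Hessians. We show that in a
flat chart equality holds almost everywhere.

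\begin{lem}
\label{HessianLemma}
Let $u$ be convex, let $(V,W,F,K)$ be a flat chart of order $N$ with $l<N<\infty$,
and let $B\subset\pr K$ be an open ball. Then $u\in C^{1,1}(B)$, and
\begin{equation}
\label{GradientEq}
\nabla u(x)=\nabla_xF(x,w)\qquad\mbox{whenever }x\in B,\ (x,w)\in K.
\end{equation}
Moreover, for almost every $x\in B$,
\begin{equation}
\label{HessianEq}
\nabla^2u(x)=\nabla^2_xF(x,w)\qquad\mbox{whenever }(x,w)\in K.
\end{equation}
\end{lem}

\begin{proof}
On $B$ we have $u=\min_{w\in W_1}F(\,\cdot\,,w)$, so $u-C|x|^2$ is concave for $C$
large. As $u$ is convex, $u\in C^{1,1}(B)$. Equation \eqref{GradientEq} holds
because $F(\,\cdot\,,w)-u$ has a minimum at $x$.

Write $u_i$, $F_i$, $F_{ij}$ for derivatives in the $x$ variables. Fix $i,j$ and
$\eta>0$. Let $E=E(i,j,\eta)$ be the set of $(x,w)\in K$ such that $x\in B$,
$\operatorname{dist}(x,\del B)\ge2\eta$, and
\begin{equation}
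\label{BadEq}
|u_i(x+se_j)-u_i(x)-sF_{ij}(x,w)|\ge\eta|s|\qquad\mbox{for all }|s|\le\eta.
\end{equation}
This set is compact. If $\nabla u$ is differentiable at $x$ and \eqref{HessianEq}
fails at $(x,w)\in K$, then $(x,w)\in E(i,j,1/p)$ for some $i,j$ and some integer
$p$. It is therefore enough to show that $\pr E$ has measure zero.

Cover $K$ by $O(\rho^{-n-l})$ closed coordinate cubes of side $\rho\le\eta$.
Suppose that $(x,w)$ and $(x',w')$ are points of $E$ in the same cube $Q$, and that
$x'=x+se_j$. By \eqref{GradientEq},
$$
u_i(x')-u_i(x)=\big[F_i(x',w')-F_i(x',w)\big]+\big[F_i(x',w)-F_i(x,w)\big].
$$
The first bracket is $O(\rho^{N+1})$, by Lemma \ref{VerticalLemma} at the point
$(x',w')$. The second equals $sF_{ij}(x,w)+O(s^2)$. Since $|s|\le\rho$,
\eqref{BadEq} gives
$$
\eta|s|\le C\rho^{N+1}+C\rho|s|.
$$
For small $\rho$ it follows that $|s|\le2C\rho^{N+1}/\eta$.

Thus the compact set $\pr(E\cap Q)$ meets each line parallel to $e_j$ in a set of
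diameter $O(\rho^{N+1})$. By Fubini's theorem its measure is $O(\rho^{n+N})$.
Summing over the cubes, the measure of $\pr E$ is $O(\rho^{N-l})$. This tends to
zero with $\rho$.
\end{proof}

\section{A bound on the third derivatives}
\label{ThirdSection}

The next lemma turns a one-sided bound on the Taylor remainder into a two-sided
bound on the third derivatives.

\begin{lem}
\label{OneSidedLemma}
Let $B$ be an open ball and $u\in C^{1,1}(B)$. Assume that for almost every
$x\in B$,
\begin{equation}
\label{OneSidedEq}
u(x+h)\le u(x)+\langle\nabla u(x),h\rangle
+\tfrac12\langle\nabla^2u(x)h,h\rangle+C|h|^3
\end{equation}
whenever $x+h\in B$. Then $u\in C^{2,1}(B)$.
\end{lem}

\begin{proof}
Let $u^\delta$ be the convolution of $u$ with a smooth probability density
supported in $B_\delta$. Let $x\in B$ with $\operatorname{dist}(x,\del B)>2\delta$,
and let $|h|<\delta$. Averaging \eqref{OneSidedEq} over the base point shows that
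it holds for $u^\delta$ at $x$, with the same $C$. Take $h=te$ with $|e|=1$, expand
the smooth function $u^\delta$ to third order, and let $t\downarrow0$. This gives
$$
\nabla^3u^\delta(x)(e,e,e)\le6C.
$$
The same inequality for $-e$ gives $|\nabla^3u^\delta(x)(e,e,e)|\le6C$. By
polarization all third derivatives of $u^\delta$ at $x$ are bounded by a constant
depending only on $C$ and $n$. Letting $\delta\to0$, the distributional third
derivatives of $u$ are bounded on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FirstMainProp} (i)]
A presentation restricts to a presentation over any open ball in $U$. So it is
enough to find one ball on which $u$ is $C^{2,1}$. Proposition \ref{SecondMainProp},
with $N=m$, provides a flat chart with $l<N$. Let $B\subset\pr K$ be an open ball.
For $x\in B$ choose $w$ with $(x,w)\in K$. If $x+h\in B$, then
$$
u(x+h)\le F(x+h,w)\le F(x,w)+\langle\nabla_xF(x,w),h\rangle
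+\tfrac12\langle\nabla_x^2F(x,w)h,h\rangle+C|h|^3,
$$
with $C$ independent of $x,w,h$. By Lemma \ref{HessianLemma} this is
\eqref{OneSidedEq} for almost every $x$, and Lemma \ref{OneSidedLemma} applies.
\end{proof}

\section{Smoothness for simple presentations}
\label{SimpleSection}

The jumps of the third derivative in \S\ref{ExampleSection} come from jumps of the
minimizer $\tau(t)$. We now show that in a flat chart a continuous minimizer,
however rough, causes no loss of smoothness.

\begin{lem}
\label{SimpleLemma}
Let $(V,W,F,K)$ be a flat chart of order $\infty$ with $\pr$ injective on $K$, and
let $B\subset\pr K$ be an open ball. Then $u\in C^\infty(B)$.
\end{lem}

\begin{proof}
Since $K$ is compact, it is the graph of a continuous map $\omega$ on $\pr K$. The
functions
$$
g_\alpha(x)=(\del_x^\alpha F)(x,\omega(x)),\qquad x\in B,
$$
are continuous, and $g_0=u$. It suffices to prove that
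$\del_jg_\alpha=g_{\alpha+e_j}$ for all $\alpha$ and $j$.

Let $x(t)=x+te_j$, $0\le t\le T$, be a segment in $B$, and put
$z(t)=(x(t),\omega(x(t)))$. Cover $K$ by $O(\rho^{-n-l})$ closed coordinate cubes of
side $\rho$. We construct a partition of $[0,T]$, starting from $t_0=0$. If
$t_i<T$, one of the cubes, $Q_i$, contains $z(t)$ for values $t>t_i$ arbitrarily
close to $t_i$. By continuity it contains $z(t_i)$. Set
$$
t_{i+1}=\max\{t\le T\,:\,z(t)\in Q_i\}>t_i.
$$
The path does not return to $Q_i$ after $t_{i+1}$, so the cubes $Q_i$ are distinct.
Hence $T$ is reached in $O(\rho^{-n-l})$ steps.

Write $z(t_i)=(x_i,w_i)$. Both $z(t_i)$ and $z(t_{i+1})$ lie in $Q_i$, so
$t_{i+1}-t_i\le\rho$ and $|w_{i+1}-w_i|\le\sqrt l\,\rho$. By Lemma
\ref{VerticalLemma} at $z(t_{i+1})$, with $p=n+l+1$,
\begin{align*}
g_\alpha(x_{i+1})-g_\alpha(x_i)
&=\del_x^\alpha F(x_{i+1},w_i)-\del_x^\alpha F(x_i,w_i)+O(\rho^{n+l+1})\\
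&=(t_{i+1}-t_i)\big(g_{\alpha+e_j}(x_i)+O(\rho)\big)+O(\rho^{n+l+1}).
\end{align*}
On summing over $i$ the errors contribute $O(\rho)$, and the main terms form a
Riemann sum of mesh at most $\rho$. Letting $\rho\to0$,
$$
g_\alpha(x(T))-g_\alpha(x)=\int_0^Tg_{\alpha+e_j}(x(t))\,dt,
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FirstMainProp} (ii)]
Restrict the presentation to any non-empty open subset of $U$. Then apply
Proposition \ref{SecondMainProp} with $N=\infty$, followed by Lemma
\ref{SimpleLemma}.
\end{proof}

\section{Partial regularity of the solution of the HRMA}
\label{FinalSection}

It remains to exhibit the presentations to which Proposition \ref{FirstMainProp} is
applied.

\begin{proof}[Proof of Theorem \ref{FirstMainThm}]
(i) On $(\del\Omega)^{n+1}\times S^n$ define
\begin{equation}
\label{PresentationEq}
\pi(y,\sigma)=\sum_{i=0}^n\sigma_i^2\,y_i,\qquad
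f(y,\sigma)=\sum_{i=0}^n\sigma_i^2\,\vp(y_i),
\end{equation}
and let $M=\pi^{-1}(\Omega)$. By \eqref{CaratheodoryEq} this is a presentation of
$u$. It has the same class as the data, and its dimension is $m=n^2+n-1$. Since
$(m+1)(m+2)=(n^2+n)(n^2+n+1)$, Proposition \ref{FirstMainProp} (i) applies.

\smallskip\noindent
(ii) Let $n=2$, and let $U\subset\Omega$ be non-empty and open. We must find a
non-empty open subset of $U$ on which $u$ is smooth. We may therefore assume that
$u$ is affine on no such subset.

Let $x\in U$, let $\ell$ be an affine function supporting $u$ at $x$, and set
$$
\Gamma=\{y\in\del\Omega\,:\,\vp(y)=\ell(y)\}.
$$
Then $u=\ell$ on $\co\Gamma$. If $x=\sum\lambda_iy_i$ attains the minimum in
\eqref{CaratheodoryEq}, then $\sum\lambda_i(\vp-\ell)(y_i)=0$. As $\vp\ge\ell$, each
$y_i$ with $\lambda_i>0$ belongs to $\Gamma$. In particular $x\in\co\Gamma$.

If $\co\Gamma$ had non-empty interior, that interior would meet $U$, contrary to our
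assumption. So $\Gamma$ lies on a line through $x$. Such a line meets $\del\Omega$
in exactly two points. Consequently there is exactly one chord of $\Omega$ through
$x$ whose endpoints attain the minimum in \eqref{CaratheodoryEq}.

Now take the manifold of triples $(y_0,y_1,\lambda)$, with $y_0\ne y_1$ in
$\del\Omega$ and $0<\lambda<1$, and divide by the free involution
$(y_0,y_1,\lambda)\mapsto(y_1,y_0,1-\lambda)$. The maps
$$
\pi=(1-\lambda)y_0+\lambda y_1,\qquad f=(1-\lambda)\vp(y_0)+\lambda\vp(y_1)
$$
descend to the quotient. On $\pi^{-1}(U)$ they form a simple presentation of $u|_U$
of class $C^\infty$, and Proposition \ref{FirstMainProp} (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
(i) Given a boundary point of $\co\Sigma$, choose coordinates
$(x,t)\in\RR^n\times\RR$ in which an interior point lies vertically above it. Near
the given point the boundary is then the graph of the convex function
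$\min\{t:(x,t)\in\co\Sigma\}$. By Carath\'eodory's theorem this function is presented
by the two components of the map $(y,\sigma)\mapsto\sum\sigma_i^2y_i$, on an open
subset of $\Sigma^{n+2}\times S^{n+1}$. Apply Proposition \ref{FirstMainProp} (i).

\smallskip\noindent
(ii) By \eqref{BiconjugateEq}, the formulas \eqref{PresentationEq}, with $g$ in place
of $\vp$, give a presentation of $g^{\star\star}$ on $(\RR^n)^{n+1}\times S^n$. Apply
Proposition \ref{FirstMainProp} (i) again.

\smallskip\noindent
(iii) The function in question is the infimal convolution
$\min_y\big(g_1(y)+g_2(x-y)\big)$. The minimum is attained by superlinearity, and
the minimizer is unique by strict convexity. This is a simple presentation, so
Proposition \ref{FirstMainProp} (ii) applies.
\end{proof}

\end{document}
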